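\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title{Sharp limits on the absorption of light by $N$ identical atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical atoms do not absorb light in the same way in an (anti)symmetrized state and in the corresponding product state. We determine how large the difference can be for any number $N$ of non-interacting atoms, any pure or mixed one-atom states and any pulse. For bosons the largest ratio of the two absorption probabilities is $(N+1)^2/(4N)$, with an error of at most $1/(2N)$. For overlaps up to $2/(N+3)$ we find the largest ratio of the mean absorptions exactly. For fermions the optimal lower bound on the ratio is $1/N$. We propose two experimental tests.
\end{abstract}

\section{Introduction}

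It has been known since Dicke's work \cite{Dic} that the optical response of a group of atoms depends on their joint state. Sancho \cite{San} showed that exchange symmetry alone can modify absorption. He considered two atoms whose wave functions have overlap $s$, and a given final state. Neglecting a crossed amplitude, he found that (anti)symmetrization multiplies the absorption probability by $1/(1\pm s^2)$, and he left the many-atom case open. Later work on pairs of atoms added interference between final states \cite{San2}, entanglement and recoil \cite{San3}. In gases, quantum statistics changes the refractive index \cite{Mor}, and both Pauli blocking \cite{Pau} and bosonic stimulation \cite{Lu} of light scattering have been observed. In linear interferometers, the bosonic enhancement of bunching probabilities has been studied through inequalities for permanents \cite{Shc,Pio}. There the particles enter in orthogonal states, so that mean counts do not depend on the statistics.

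Here we treat $N$ atoms in arbitrary overlapping states. We keep all the exchange terms and sum over all the final states. Let $P_+$, $P_-$ and $P_{fac}$ be the probabilities of at least one absorption for bosons, fermions and the product state. We prove that
\begin{equation}
P_+\le K_N P_{fac},\qquad P_-\ge \frac{1}{N}P_{fac},
\label{eq:main}
\end{equation}
where $1/N$ is optimal and the optimal bosonic constant obeys
\begin{equation}
\frac{(N+1)^2}{4N}\le K_N\le \frac{(N+1)^2}{4N}+\frac{1}{2N}.
\label{eq:K}
\end{equation}
We also find how the largest enhancement depends on the overlap. For bosons it stays bounded when $Ns$ is fixed below 1, and it already reaches the value $N/4$ at $Ns\approx 2$. To our knowledge the bosonic bounds, which are the main result of the paper, are new even as inequalities for permanents.

Simple arrangements reach these limits. An ideal Bose gas in a dimple trap comes within $1/(2N)$ of the largest possible enhancement, and two atoms in three wells attain $K_2$ exactly.

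\section{Many-particle states}

All the atoms start in the internal ground state $|g\rangle$. Their center of mass (CM) states are density operators $\rho_1,\dots,\rho_N$, which can also include spectator variables such as a nuclear spin. We say that the overlap is at most $s$ when
\begin{equation}
\tr(\rho_i\rho_j)\le s^2\qquad (i\ne j).
\end{equation}
For pure states this means $|\langle\phi_i|\phi_j\rangle|\le s$. We compare the states
\begin{equation}
\sigma_{fac}=\rho_1\otimes\cdots\otimes\rho_N,\qquad
\sigma_\pm=\frac{\Pi_\pm\sigma_{fac}\Pi_\pm}{\tr(\Pi_\pm\sigma_{fac})},
\label{eq:states}
\end{equation}
where $\Pi_\pm$ projects on the (anti)symmetric subspace. Upper signs always refer to bosons. For fermions we assume that the denominator is not zero.

For two pure states $\sigma_\pm$ is the initial state of \cite{San}. If every $\rho_i$ is the one-atom thermal state, $\sigma_\pm$ is the canonical ideal Bose or Fermi gas and $\sigma_{fac}$ is the Boltzmann gas at the same temperature.

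It is enough to prove our inequalities for $\rho_i$ of finite rank. In the general case we truncate the spectral decomposition of each $\rho_i$ and put the missing weight on an auxiliary non-absorbing state, orthogonal to all the others. This does not increase the overlaps, and the truncated states converge in trace norm.

We therefore write $\rho_i=\sum_\mu|\phi_{i\mu}\rangle\langle\phi_{i\mu}|$, a finite sum with $\sum_\mu\|\phi_{i\mu}\|^2=1$. The annihilation operators obey $a(u)a^\dagger(v)\mp a^\dagger(v)a(u)=\langle u|v\rangle$. With $\boldsymbol\mu=(\mu_1,\dots,\mu_N)$ we have
\begin{gather}
\Psi_{\boldsymbol\mu}=a^\dagger(\phi_{1\mu_1})\cdots a^\dagger(\phi_{N\mu_N})|0\rangle,\\
\sigma_\pm=\frac1Z\sum_{\boldsymbol\mu}|\Psi_{\boldsymbol\mu}\rangle\langle\Psi_{\boldsymbol\mu}|,\qquad
Z=\sum_{\boldsymbol\mu}\|\Psi_{\boldsymbol\mu}\|^2 .
\end{gather}
For pure states the indices $\mu$ can be ignored.

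One family will play a special role. Let $u,v_1,\dots,v_N$ be orthonormal, let $0<s<1$, and take
\begin{equation}
|\phi_i\rangle=\sqrt{s}\,|u\rangle+\sqrt{1-s}\,|v_i\rangle .
\label{eq:family}
\end{equation}
Each atom has a private mode and shares the mode $u$ with the rest. All the overlaps are equal to $s$.

\section{Absorption probabilities}

As in \cite{San}, the atoms do not interact with one another, and the pulse acts as $U^{\otimes N}$. The one-atom evolution $U$ is arbitrary. It can include recoil, Doppler shifts, a trap and any beam profile. With $|e\rangle$ the excited state, we define an operator on the CM space,
\begin{equation}
A=\langle g|U^\dagger|e\rangle\langle e|U|g\rangle,\qquad 0\le A\le 1 .
\end{equation}
Every operator between 0 and 1 arises in this way, for instance from the unitary with diagonal blocks $\sqrt{1-A}$ and off-diagonal blocks $\sqrt A$ and $-\sqrt A$.

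The mean number $n$ of atoms left excited, and the probability $P$ that there is at least one, are
\begin{equation}
n=\tr\Big(\sigma\sum_{i=1}^N A^{(i)}\Big),\qquad
1-P=\tr\big(\sigma\,(1-A)^{\otimes N}\big),
\label{eq:nP}
\end{equation}
where $A^{(i)}$ acts on the $i$th factor. In particular, $n_{fac}=\sum_i\tr(A\rho_i)$ and $1-P_{fac}=\prod_i[1-\tr(A\rho_i)]$. For a weak pulse, $A=\epsilon A_0$, we have $P=n+O(\epsilon^2)$. We study $n$ first and return to $P$ at the end of the section. Ratios are taken only when $n_{fac}>0$.

\medskip
{\bf Two atoms.} Take two pure states, with phases such that $\langle\phi_1|\phi_2\rangle=s$ and $0\le s<1$. Writing $A_{ij}=\langle\phi_i|A|\phi_j\rangle$, Eq.~(\ref{eq:nP}) gives
\begin{equation}
n_\pm=\frac{A_{11}+A_{22}\pm2s\,\mathrm{Re}\,A_{12}}{1\pm s^2}.
\label{eq:two}
\end{equation}
Positivity of $A$ implies $2|A_{12}|\le A_{11}+A_{22}$, and so
\begin{equation}
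\frac{1-s}{1\pm s^2}\le\frac{n_\pm}{n_{fac}}\le\frac{1+s}{1\pm s^2}.
\label{eq:range}
\end{equation}
The ends are attained when $A$ is proportional to the projector on $\phi_1+\phi_2$ or on $\phi_1-\phi_2$. The factor $1/(1\pm s^2)$ of \cite{San} is the center of this interval. For $s>0$ it describes the total absorption only if $\mathrm{Re}\,A_{12}=0$.

Thus the statistics does not fix the sign of the effect. Moreover, a short uniform pulse has $A$ proportional to the identity. It then produces no effect at all, for any $N$ and any recoil.

\medskip
{\bf Reduction to an eigenvalue problem.} For an array of complex numbers $\alpha=(\alpha_{i\mu})$ let
\begin{equation}
\Phi_{\boldsymbol\mu}(\alpha)=\sum_{i=1}^N(\pm1)^{i-1}\alpha_{i\mu_i}\Psi^{(i)}_{\boldsymbol\mu},
\end{equation}
where $\Psi^{(i)}_{\boldsymbol\mu}$ is $\Psi_{\boldsymbol\mu}$ without its $i$th creation operator. We define a positive semidefinite matrix $C$ by
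\begin{equation}
\beta^\dagger C\alpha=\frac1Z\sum_{\boldsymbol\mu}\langle\Phi_{\boldsymbol\mu}(\beta)|\Phi_{\boldsymbol\mu}(\alpha)\rangle .
\label{eq:C}
\end{equation}
For $N=1$ it is the identity.

If $\alpha_{i\mu}=\langle f|\phi_{i\mu}\rangle$ for some CM vector $f$, the (anti)commutation relations give
\begin{equation}
a(f)\Psi_{\boldsymbol\mu}=\Phi_{\boldsymbol\mu}(\alpha).
\label{eq:af}
\end{equation}
For $A=|f\rangle\langle f|$ we then have $n_\pm=\alpha^\dagger C\alpha$ and $n_{fac}=\alpha^\dagger\alpha$. Any positive $A$, compressed to the span of the $\phi_{i\mu}$, is a sum of such terms. Hence $n_\pm\le\lambda n_{fac}$, with $\lambda$ the largest eigenvalue of $C$. This holds for every bounded positive $A$, even if it is not below 1.

\medskip
{\bf Removal of one atom.} Let $N\ge2$, $C\alpha=\lambda\alpha$ and $\alpha^\dagger\alpha=1$. Some atom carries at least a fraction $1/N$ of the norm of $\alpha$. We label it 1, so that
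\begin{equation}
w=\sum_\mu|\alpha_{1\mu}|^2\ge\frac1N .
\end{equation}
The relabeling changes at most a common sign in $\Psi$ and $\Phi$.

Primes will refer to the system of atoms $2,\dots,N$, whose indices we collect in $\nu$. Its overlap is also at most $s$. With $b_\mu=a(\phi_{1\mu})$, $X_\nu=\Psi'_\nu$ and $Y_\nu=\Phi'_\nu(\alpha')$,
\begin{equation}
\Psi_{\mu\nu}=b_\mu^\dagger X_\nu,\qquad
\Phi_{\mu\nu}(\alpha)=\alpha_{1\mu}X_\nu\pm b_\mu^\dagger Y_\nu .
\label{eq:split}
\end{equation}
Let $L$ be any upper bound on the eigenvalues of $C'$, and put $m=\sqrt{(N-1)L}$. We need three relations.

First, $\sum_\mu b_\mu b_\mu^\dagger=1\pm\sum_\mu b_\mu^\dagger b_\mu$ gives
\begin{equation}
Z=Z'(1\pm r^2),\qquad r^2=\frac1{Z'}\sum_{\mu,\nu}\|b_\mu X_\nu\|^2 .
\label{eq:Z}
\end{equation}
For pure bosonic states this identity contains Marcus's inequality $Z\ge Z'$ \cite{Mar}.

Second, we apply Eq.~(\ref{eq:af}) to the primed system with $f=\phi_{1\mu}$ and sum over $\mu$. We get
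\begin{equation}
r^2\le L\sum_{j>1}\tr(\rho_1\rho_j)\le s^2m^2 .
\label{eq:r}
\end{equation}

Third, in Eq.~(\ref{eq:C}) we take $\beta$ equal to $\alpha$ on atom 1 and zero elsewhere. Then $\beta^\dagger C\alpha=\lambda w$ and $\Phi_{\mu\nu}(\beta)=\alpha_{1\mu}X_\nu$. Equations (\ref{eq:split}) and (\ref{eq:Z}) give
\begin{equation}
\lambda w(1\pm r^2)=w\pm\frac1{Z'}\sum_{\mu,\nu}\alpha_{1\mu}^*\langle b_\mu X_\nu|Y_\nu\rangle .
\end{equation}
Now $\sum_\nu\|Y_\nu\|^2=Z'\alpha'^\dagger C'\alpha'\le Z'L(1-w)$. By the Cauchy--Schwarz inequality the last term has modulus at most $r\sqrt{wL(1-w)}$. We divide by $w$ and use $(1-w)/w\le N-1$. The result is
\begin{equation}
\lambda\le\frac{1+rm}{1\pm r^2},\qquad 0\le r\le sm .
\label{eq:step}
\end{equation}
This turns any bound for $N-1$ atoms into a bound for $N$ atoms.

\medskip
{\bf Bosons with arbitrary overlap.} With $r=\tan\theta$ the right side of Eq.~(\ref{eq:step}) is $(1+\cos2\theta+m\sin2\theta)/2$. Therefore
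\begin{equation}
\lambda\le\frac{1+\sqrt{1+m^2}}{2}.
\label{eq:free}
\end{equation}
Define $B_N=(N^2+2N+3)/(4N)$. For one atom $\lambda=1\le B_1$. If $L=B_{N-1}$ is a bound for $N-1$ atoms, then $m^2=(N^2+2)/4$ and
\begin{equation}
\lambda\le\frac12+\frac{\sqrt{N^2+6}}{4}\le\frac12+\frac{N+3/N}{4}=B_N .
\label{eq:B}
\end{equation}
By induction, $n_+\le B_Nn_{fac}$ for all $N$, all states and all pulses.

To see how close this is to the truth, take the family (\ref{eq:family}) and $A=\epsilon|u\rangle\langle u|$. On expanding the product of creation operators, the terms with different sets of occupied private modes are orthogonal. The probability of finding $k$ atoms in $u$ is then
\begin{equation}
p_k=\frac1{Z_N}\frac{N!}{(N-k)!}\,s^k(1-s)^{N-k}.
\label{eq:pk}
\end{equation}
Let $\bar k_N$ be its mean. The ratio $n_+/n_{fac}$ equals $R_N(s)=\bar k_N/(Ns)$. The variable $N-k$ follows a Poisson law of parameter $y=(1-s)/s$, truncated at $N$. With $E_N(y)=\sum_{j=0}^Ny^j/j!$ this gives
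\begin{equation}
R_N(s)=\frac{1+y}{N}\left(N-y\frac{E_{N-1}(y)}{E_N(y)}\right)>\frac{(1+y)(N-y)}{N}.
\label{eq:R}
\end{equation}
At $s=2/(N+1)$ the last expression is $(N+1)^2/(4N)$.

Denote by $K_N(s)$ the supremum of $n_+/n_{fac}$ over all pulses and all states with overlap at most $s$, and put $K_N=K_N(1)$. We have proved
\begin{equation}
\frac{(N+1)^2}{4N}\le K_N(s)\le\frac{(N+1)^2}{4N}+\frac1{2N}
\qquad\text{for } s\ge\frac2{N+1},
\label{eq:large}
\end{equation}
which contains Eq.~(\ref{eq:K}). For two atoms we can use $m=1$ in Eq.~(\ref{eq:free}). This gives $K_2=(1+\sqrt2)/2$, a value attained in Eq.~(\ref{eq:range}) at $s=\sqrt2-1$.

\medskip
{\bf Bosons with small overlap.} We next show that for smaller $s$ the family (\ref{eq:family}) is exactly optimal. Shifting $k$ by one in Eq.~(\ref{eq:pk}) gives $Z_N\bar k_N=NsZ_{N-1}(1+\bar k_{N-1})$. In Eq.~(\ref{eq:Z}) we have $r^2=s\bar k_{N-1}$, because atoms $2,\dots,N$ never occupy $v_1$. Hence $R_1=1$ and
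\begin{equation}
R_N(s)=\frac{1+(N-1)sR_{N-1}(s)}{1+(N-1)s^2R_{N-1}(s)} .
\label{eq:rec}
\end{equation}
This is a form of Erlang's loss recursion, and a limiting case of the recursion for canonical occupation numbers \cite{Sch}.

Let $s\le2/(N+3)$. We claim that $\lambda\le R_N(s)$ for all states with overlap at most $s$. This is true for one atom. Since $s\le2/(N+2)$, by induction we can take $L=R_{N-1}(s)$ in Eq.~(\ref{eq:step}).

The derivative of $(1+rm)/(1+r^2)$ with respect to $r$ has the sign of $m-2r-mr^2$. The function therefore increases on $0\le r\le sm$ provided that
\begin{equation}
2s+s^2m^2\le1 .
\end{equation}
For $N=2$ we have $m=1$, and the left side is at most $24/25$. For $N\ge3$ we use $R_{N-1}\le B_{N-1}$, which follows from Eq.~(\ref{eq:B}). The left side is then at most
\begin{equation}
\frac4{N+3}+\frac{N^2+2}{(N+3)^2}=\frac{N^2+4N+14}{N^2+6N+9}<1 .
\end{equation}
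We can thus put $r=sm$ in Eq.~(\ref{eq:step}), whose right side becomes that of Eq.~(\ref{eq:rec}). This proves the claim. As the value $R_N(s)$ is attained,
\begin{equation}
K_N(s)=R_N(s)\qquad\text{for } 0<s\le\frac2{N+3}.
\label{eq:exact}
\end{equation}

Between $s=2/(N+3)$ and $s=2/(N+1)$ we use the fact that $K_N(s)$ is non-decreasing. Equation (\ref{eq:R}) at $y=(N+1)/2$ gives $B_N-3/(2N)\le K_N(s)\le B_N$. The largest enhancement is thus known for every $N$ and $s$, either exactly or to within $3/(2N)$.

The picture is simple when $N\to\infty$ with $x=Ns$ fixed. For $x<1$ the weights $p_k/p_0$ tend to $x^k$ and are dominated by a convergent geometric series, so that $\bar k_N\to x/(1-x)$. For $x>1$ the Poisson parameter $y\approx N/x$ lies far below the truncation, and $\bar k_N/N\to1-1/x$. Consequently
\begin{equation}
K_N(x/N)\sim
\begin{cases}
1/(1-x), & 0<x<1,\\
N(x-1)/x^2, & 1<x<2,\\
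N/4, & x\ge2 .
\end{cases}
\label{eq:asym}
\end{equation}
Overlaps that would be negligible for any isolated pair can change the absorption by a factor of order $N$.

\medskip
{\bf Fermions.} Suppose that $(N-1)s<1$. By induction we can take $L=1/(1-(N-2)s)$, starting from $L=1$ for one atom. Then $1+sm^2=L(1+s)$ and $1-s^2m^2=L(1+s)(1-(N-1)s)>0$. The fermionic bound in Eq.~(\ref{eq:step}) increases with $r$, and at $r=sm$ it gives
\begin{equation}
\frac{n_-}{n_{fac}}\le\lambda\le\frac1{1-(N-1)s}.
\label{eq:fup}
\end{equation}
Equality holds for pure states with $\langle\phi_i|\phi_j\rangle=-s$ and $A$ proportional to the projector on $\sum_i\phi_i$. That mode has occupation 1 in the Slater determinant and $1-(N-1)s$ in the product state. For $s\ge1/(N-1)$ there is therefore no upper bound.

For the lower bound we return to Eq.~(\ref{eq:split}), now with any atom labeled 1. Each nonzero $X_\nu$ is a Slater determinant. Let $F$ project on its occupied modes, and put $Q=1-F$ and $q=\tr(\rho_1Q)$. The vector $b_\mu^\dagger X_\nu$ is a Slater determinant with the additional mode $Q\phi_{1\mu}$. It follows that
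\begin{gather}
\sum_\mu\|b_\mu^\dagger X_\nu\|^2=q\|X_\nu\|^2,\\
\sum_\mu\|a(f)b_\mu^\dagger X_\nu\|^2=\big(q\|Ff\|^2+\|\rho_1^{1/2}Qf\|^2\big)\|X_\nu\|^2 .
\end{gather}
Since $\|\rho_1^{1/2}F\|^2\le\tr(\rho_1F)=1-q$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}
q\langle f|\rho_1|f\rangle\le q\big(\sqrt{1-q}\,\|Ff\|+\|\rho_1^{1/2}Qf\|\big)^2
\le q\|Ff\|^2+\|\rho_1^{1/2}Qf\|^2 .
\end{equation}
Multiplying by $\|X_\nu\|^2/Z$ and summing over $\nu$, we find that the occupation of any mode $f$ is at least $\langle f|\rho_1|f\rangle$. Hence
\begin{equation}
n_-\ge\max_i\tr(A\rho_i)\ge\frac{n_{fac}}N .
\label{eq:flow}
\end{equation}
For fermions in the family (\ref{eq:family}) only the terms $k=0$ and $k=1$ of Eq.~(\ref{eq:pk}) survive. With $A=\epsilon|u\rangle\langle u|$ the ratio is $1/(1+(N-1)s)$. It tends to $1/N$ as $s\to1$, so the constant is optimal.

Bosons have no such lower bound. Their ratio tends to zero at the lower end of Eq.~(\ref{eq:range}) as $s\to1$, and further atoms can be added in orthogonal non-absorbing states.

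\medskip
{\bf Pulses of any strength.} Finally, we pass from $n$ to $P$. For $0\le t<1$ define
\begin{equation}
W(t)=\tr\big(\sigma_\pm(1-tA)^{\otimes N}\big),\qquad
T=(1-tA)^{1/2},\qquad
\rho_i(t)=\frac{T\rho_iT}{1-t\tr(A\rho_i)} .
\end{equation}
We have $W(t)>0$, $W(0)=1$ and $W(t)\to1-P_\pm$ as $t\to1$.

The operator $T^{\otimes N}$ commutes with $\Pi_\pm$. The (anti)symmetrized state built from the $\rho_i(t)$ is therefore $T^{\otimes N}\sigma_\pm T^{\otimes N}/W(t)$. Differentiation shows that $-d\ln W/dt$ is the value of $n_\pm$ in this state, with $A$ replaced by the positive operator $A(1-tA)^{-1}$. The corresponding value of $n_{fac}$ is
\begin{equation}
\sum_i\frac{\tr(A\rho_i)}{1-t\tr(A\rho_i)}=-\frac{d}{dt}\ln\prod_i\big[1-t\tr(A\rho_i)\big].
\end{equation}
The inequalities $n_+\le K_Nn_{fac}$ and $n_-\ge n_{fac}/N$ hold for all states, and so they hold at every $t$. Integrating from 0 to 1 we obtain
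\begin{equation}
1-P_+\ge(1-P_{fac})^{K_N},\qquad 1-P_-\le(1-P_{fac})^{1/N}.
\label{eq:strong}
\end{equation}
Bernoulli's inequality now gives Eq.~(\ref{eq:main}). For weak pulses $P_\pm/P_{fac}\to n_\pm/n_{fac}$, so neither $K_N$ nor $1/N$ can be improved in Eqs.~(\ref{eq:main}) and (\ref{eq:strong}).

\section{A proposal for experimental tests}

We describe two arrangements. The first probes the growth of the enhancement with $N$ and uses only thermal equilibrium. The second requires control of individual atoms, and probes the dependence on the pulse.

\subsection{The many-atom verification}

Consider $N$ bosons in a wide trap with a narrow dimple, as in \cite{Sta}. We take the dimple to bind a single level $u$. Let $p$ be the normalized Boltzmann weight of this level, and $q_l$ those of the other levels.

In the canonical ideal gas the probability of finding $k$ atoms in $u$ is proportional to $p^kh_{N-k}$, where $h_j$ is the partition function of $j$ bosons in the other levels. It is a sum over permutations $\pi$ and their cycles $c$,
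\begin{equation}
h_j=\frac1{j!}\sum_{\pi\in S_j}\ \prod_{c\in\pi}\ \sum_lq_l^{|c|}.
\end{equation}
When the outer trap is widened at fixed $N$ and $p$, we have $\sum_lq_l^2\to0$. Only the identity permutation survives, and $h_j\to(1-p)^j/j!$. We recover Eq.~(\ref{eq:pk}) with $s=p$. The overlap $(\tr\rho^2)^{1/2}$ also tends to $p$.

A pulse resonant only with the atoms in the dimple then gives the ratio $R_N(p)$. The reference $n_{fac}$ is $N$ times the signal of one atom at the same temperature. By changing the depth of the dimple one can cross the threshold at $Np=1$ and reach $p=2/(N+1)$. There, by Eq.~(\ref{eq:R}), the ratio exceeds 3 for ten atoms and 25 for a hundred.

The mechanism is the familiar condensation into a dimple. Equation (\ref{eq:large}) adds that no other trap, temperature, pulse or choice of the $\rho_i$ can raise this ratio by more than $1/(2N)$. The test requires collisional shifts and collective radiative effects in the dimple to be negligible, which will limit $N$ in practice.

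\subsection{The two-atom verification}

This arrangement uses tunnel-coupled optical tweezers, in which two-atom interference has been observed \cite{Kau}.

{\bf Preparation.} Two atoms start in separate wells, with modes $v_1$ and $v_2$. Unitary evolution cannot change their overlap, so a postselection is needed. Tunneling to two further wells, $u$ and $u'$, implements
\begin{equation}
v_i\to\frac{\sqrt{1-s}\,v_i+\sqrt s\,\big(u+(-1)^iu'\big)}{\sqrt{1+s}},\qquad i=1,2 .
\end{equation}
The two images are orthonormal. The runs in which $u'$ is empty contain the (anti)symmetrized state built from Eq.~(\ref{eq:family}). They occur with probability $(1\pm s^2)/(1+s)^2$. At $s=\sqrt2-1$ this is $0.59$ for bosons and $0.41$ for fermions.

{\bf Illumination and counting.} A short pulse illuminates a chosen set of wells with equal intensity, and the excited atoms are counted. Runs with one atom at a time give $n_{fac}$. Equation (\ref{eq:two}) predicts the following ratios, whose numerical values correspond to $s=\sqrt2-1$.
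\begin{center}
\begin{tabular}{lccc}
\hline
Illuminated wells & $n_\pm/n_{fac}$ & Bosons & Fermions\\
\hline
$u$ & $(1\pm s)/(1\pm s^2)$ & 1.207 & 0.707\\
$v_1$, $v_2$ & $1/(1\pm s^2)$ & 0.854 & 1.207\\
$u$, $v_1$, $v_2$ & 1 & 1 & 1\\
\hline
\end{tabular}
\end{center}
The first row attains $K_2$, the second reproduces the factor of \cite{San}, and the third is a control.

\section{Discussion}

The two statistics constrain absorption from opposite sides. Symmetrization can suppress it by an arbitrary factor but enhance it only by about $N/4$. Antisymmetrization can enhance it by an arbitrary factor but suppress it only by $N$. These effects differ from stimulation and blocking in light scattering \cite{Pau,Lu}, which involve occupied final states. Here the excited level starts empty, and (anti)symmetrization acts by redistributing the atoms among the initial modes.

The bosonic results can be compared with those known for permanents. For pure states with Gram matrix $G$ we have $C_{ij}=\per G(i|j)/\per G$, where row $i$ and column $j$ are deleted. Marcus's inequality \cite{Mar} states that $C_{ii}\le1$, which gives $\lambda\le N$. Marcus and Merris \cite{MM} bounded $C^T$ by $NG^{-1}$, whose norm is at least $N$. Recently, Zhang \cite{Zha} used the pure-state form of Eq.~(\ref{eq:Z}) and the Cauchy--Schwarz inequality to bound individual permanental minors. Our argument applies these tools to an eigenvector, at its largest component, and closes an induction. It lowers the eigenvalue bound from $N$ to $B_N$, which is within $1/(2N)$ of optimal.

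The constant $1/4$ has a counterpart for hard-core bosons. For $M$ such particles on $N$ sites, the largest occupation of a mode is $M(N-M+1)/N$ \cite{Ten}. This is at most $(N+1)^2/(4N)$. In the family (\ref{eq:family}) the private modes are at most singly occupied, and they behave as hard-core sites. General states have no such orthogonal sites, so that theorem does not apply to them. Equation (\ref{eq:large}) shows that almost the same number nevertheless bounds them all.

Some questions remain open. For $N\ge3$ we have located $K_N$ in an interval of length $1/(2N)$, but we have not found its exact value. We expect it to be $\max_sR_N(s)$, and have no proof of this. The overlap-dependent bounds (\ref{eq:exact}) and (\ref{eq:fup}) hold for the mean absorption at any pulse strength, but we have established them for the probability only in the weak-pulse limit. Finally, our analysis does not cover interactions between the atoms, including those mediated by light, or entangled states beyond those of Eq.~(\ref{eq:states}).

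\end{document}
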